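\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{An Optimal 4-Bell-state Analyzer without Auxiliary Photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four couplers, three delay lines and two detectors are enough to identify all four Bell-states of two time-bin qubits, without auxiliary photons and with a success rate arbitrarily close to $50\%$. We prove that no fixed linear network can do this at exactly $50\%$, which answers a question of van Houwelingen \emph{et al.} The new analyzer is optimal: if every Bell-state must be identified with probability at least $q\le1/8$, the best overall success rate is $1/2-(\sqrt{2q}-2q)/4$. We also give an analyzer that identifies each Bell-state with probability $9/32$.
\end{abstract}
\maketitle

\section{Introduction}

Teleportation \cite{Bennett93}, entanglement swapping \cite{Zukowski93} and dense coding \cite{Bennett92} all rely on a Bell-state analyzer (BSA). The simplest BSAs are fixed networks of passive linear optics that receive only the two photons to be measured. Calsamiglia and L\"utkenhaus showed that such a network succeeds at most $50\%$ of the time \cite{CL}. Higher rates need a further resource. This can be auxiliary photons \cite{Grice,Ewert,Olivo,Yamazaki,Bayerbach,Schmidt}, squeezing \cite{Zaidi}, or entanglement in a second degree of freedom \cite{Schuck}. None of these is used here.

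The $50\%$ limit concerns an average, and leaves open how many Bell-states can contribute to it. The usual beamsplitter BSA identifies two \cite{Weinfurter}. It was remarked in Ref.~\cite{CL} that three are possible. Van Houwelingen \emph{et al.} then built a two-detector analyzer for time-bin qubits that identifies three at a theoretical rate of $50\%$ \cite{vH1,vH2}. They asked whether the same rate can be had with four, and knew neither a method nor an obstruction. The 4-state analyzers known to us are far from this rate. A postselected two-photon gate gives $1/9$ \cite{Langford}. A gate assisted by an entangled pair gives $1/4$ \cite{Walther}, and so does a passive choice between two ordinary BSAs.

In this article the question is settled. We extend the interferometer of Refs.~\cite{vH1,vH2} to a 4-state analyzer whose rate can be set anywhere from $7/16$ up to, but not including, $1/2$. We then prove that no fixed network of any size offers a better compromise between the overall rate and the efficiency for the least favoured state. All results are theoretical and assume ideal components.

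\section{Theory}

\subsection{Time-bin encoding}

One photon enters port $a$ and the other enters port $b$. Each occupies an early bin $\ket0$ or a late bin $\ket1$, separated by a time $\tau$. The four input modes are $a_0,a_1,b_0,b_1$, and the Bell-states are
\begin{equation}
\ket{\phi_\pm}=\frac{\ket{00}\pm\ket{11}}{\sqrt2},\qquad
\ket{\psi_\pm}=\frac{\ket{01}\pm\ket{10}}{\sqrt2}.
\end{equation}

By a \emph{fixed analyzer} we mean a passive linear network, with vacuum in all other inputs, followed by photon counting. There may be finitely or countably many output modes, and each time slot counts as a mode. Nothing in the network is switched at random or in response to a detection.

A detection pattern is \emph{conclusive} if exactly one Bell-state can produce it. We write $p_\mu$ for the probability that Bell-state $\mu$ gives a conclusive pattern. The overall success rate is
\begin{equation}
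P=\tfrac14\sum_\mu p_\mu .
\end{equation}
The beamsplitter BSA has efficiencies $(1,1,0,0)$. The analyzer of Refs.~\cite{vH1,vH2} has $(1,\frac12,\frac12,0)$.

\subsection{4-Bell-state analyzer}

The new analyzer consists of two fibers that meet at four couplers. Between the couplers the second fiber is delayed by $\tau$, $3\tau$ and $3\tau$. The third coupler has a cross-coupling ratio $s\le1/2$, and the others are balanced. The first two couplers form the interferometer of Refs.~\cite{vH1,vH2}.

We count time in units of $\tau$. The four couplers produce in turn the annihilation operators
\begin{align}
c_j&=(a_j+b_j)/\sqrt2,\quad d_j=(a_j-b_j)/\sqrt2,\\
e_\pm(j)&=(c_j\pm d_{j-1})/\sqrt2,\\
u(j)&=\sqrt{1-s}\,e_+(j)+i\sqrt s\,e_-(j-3),\nonumber\\
v(j)&=i\sqrt s\,e_+(j)+\sqrt{1-s}\,e_-(j-3),\\
o_\pm(j)&=[u(j)\pm i\,v(j-3)]/\sqrt2 .
\end{align}
Detectors D1 and D2 monitor $o_+$ and $o_-$. Define $g_\pm(j)=(c_j\pm i\,d_{j-1})/\sqrt2$. Since $e_-\pm ie_+=(1\pm i)g_\pm$, we find
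\begin{align}
o_\pm(j)={}&\sqrt{\tfrac{1-s}{2}}\,\big[e_+(j)\pm i\,e_-(j-6)\big]\nonumber\\
&+i\,e^{\pm i\pi/4}\sqrt s\;g_\pm(j-3).\label{eq:out}
\end{align}
The modes $e_\pm(j)$ and $g_\pm(j)$ contain light only for $j=0,1,2$. The three terms in Eq.~(\ref{eq:out}) therefore never overlap, and the photons arrive in nine slots $j=0,\dots,8$.

\begin{itemize}
\item The \emph{early} slots $0,3,6$ see only $c_0$.
\item The \emph{late} slots $2,5,8$ see only $d_1$.
\item The \emph{central} slots $1,4,7$ see only $c_1$ and $d_0$. Slot 1 measures $e_+(1)$ and slot 7 measures $e_-(1)$, each with total efficiency $1-s$. In slot 4 the two detectors measure $g_\pm(1)$, each with efficiency $s$.
\end{itemize}

After the first coupler the Bell-states are created from the vacuum by
\begin{align}
\psi_+&:\ (c_0^\dagger c_1^\dagger-d_0^\dagger d_1^\dagger)/\sqrt2,\nonumber\\
\psi_-&:\ (c_1^\dagger d_0^\dagger-c_0^\dagger d_1^\dagger)/\sqrt2,\\
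\phi_\pm&:\ (c_0^{\dagger2}\mp d_1^{\dagger2}\pm c_1^{\dagger2}-d_0^{\dagger2})/(2\sqrt2).\nonumber
\end{align}
Only $\psi_+$ puts exactly one photon in a central slot, and it always does so. Only $\psi_-$ gives one early and one late photon, which happens with probability $1/2$.

For two central photons we use
\begin{equation}
e_+(1)e_-(1)=\frac{c_1^2-d_0^2}{2},\quad g_+(1)g_-(1)=\frac{c_1^2+d_0^2}{2}.
\end{equation}
The first operator annihilates every Bell-state except $\phi_+$, and the second every one except $\phi_-$. In both cases the remaining amplitude has modulus $1/\sqrt2$. This gives Table~\ref{tab}.

\begin{table*}
\begin{tabular}{l|cccccc}
 & exactly one & one early, & slots & slot 4 in & both early & any other\\
 & central & one late & 1 and 7 & D1 and D2 & or both late & central pair\\ \hline
$\ket{\psi_+}$ & $\mathbf{1}$ & & & & & \\
$\ket{\psi_-}$ & & $\mathbf{1/2}$ & & & & $1/2$\\
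$\ket{\phi_+}$ & & & $\boldsymbol{(1-s)^2/2}$ & & $1/2$ & $s(2-s)/2$\\
$\ket{\phi_-}$ & & & & $\boldsymbol{s^2/2}$ & $1/2$ & $(1-s^2)/2$
\end{tabular}
\caption{\label{tab}Probabilities of the two-photon events in the 4-state analyzer. Bold entries announce a Bell-state. The choice of detector matters only in the fourth column.}
\end{table*}

The efficiencies and the overall rate are thus
\begin{equation}
\Big(1,\ \frac12,\ \frac{(1-s)^2}{2},\ \frac{s^2}{2}\Big),\qquad
P=\frac12-\frac{s(1-s)}{4}.\label{eq:device}
\end{equation}
For $s=0$ we recover the efficiencies of the 3-state analyzer. For every $s>0$ all four states are identified. The value $s=0.1$ gives $P=47.75\%$. The value $s=1/2$ gives $P=43.75\%$, with every state identified at least one time in eight.

Each conclusive event consists of two separate clicks, so photon-number resolution is not needed. As for the $50\%$ figure of Ref.~\cite{vH2}, the detectors must recover between successive slots. Time-bin analysis in this regime has been demonstrated \cite{Valivarthi}.

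\subsection{Analyzer for polarization qubits}

The polarization version starts with a balanced beamsplitter. One photon in each output identifies $\psi_-$. The first output is analyzed in the horizontal/vertical basis, where a coincidence identifies $\psi_+$. The second output is divided in the ratio $(1-s):s$ between a diagonal and a circular polarization analyzer. A coincidence within the former identifies $\phi_-$, and one within the latter identifies $\phi_+$. The efficiencies are again those of Eq.~(\ref{eq:device}), now with six detectors.

\subsection{Teleportation}

The event that announces Bell-state $\mu$ has as its POVM element $p_\mu$ times the projector onto that state. In teleportation it therefore occurs with probability $p_\mu/4$, whatever the input qubit, and the usual Pauli correction restores the qubit exactly. The protocol succeeds with probability $P$.

\section{Optimal Efficiency}

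This section shows that Eq.~(\ref{eq:device}) cannot be improved.

\medskip\noindent\textbf{Theorem.} \emph{Let $0\le s\le1/2$. Every fixed analyzer with $p_\mu\ge s^2/2$ for all four Bell-states obeys}
\begin{equation}
P\le\frac12-\frac{s(1-s)}{4}.\label{eq:thm}
\end{equation}
\emph{Moreover, $P=1/2$ is possible only if the efficiencies are, in some order, $(1,1,0,0)$ or $(1,\frac12,\frac12,0)$.}
\medskip

Losses are covered by the theorem, since counting the lost photons could only increase each $p_\mu$. Two ingredients of the proof are known: the form (\ref{eq:V}) of the measurement vectors \cite{Calsamiglia}, and the fact that one output mode serves at most two Bell-states \cite{CL}. What we add is a grouping of the modes into channels, and a bound on each channel that is quadratic in its weight.

\subsection{Conclusive coincidences}

Let the network act as $a_j^\dagger\to\sum_k\alpha_{kj}o_k^\dagger$ and $b_j^\dagger\to\sum_k\beta_{kj}o_k^\dagger$. Output mode $k$ is then described by two vectors $\alpha_k,\beta_k\in\mathbb C^2$. With the column vector $\chi_k=(\alpha_k,\beta_k)\in\mathbb C^4$, unitarity reads
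\begin{equation}
\sum_k\chi_k\chi_k^\dagger=\openone_4 .\label{eq:unit}
\end{equation}
We give mode $k$ the \emph{weight} $w_k=|\alpha_k||\beta_k|/2$, and write $\vec n_k$ for the unit Bloch vector of $\alpha_k$. The trace of Eq.~(\ref{eq:unit}) gives $\sum_kw_k\le1$.

The Bell-states have real coefficients. The amplitude for one of them to give clicks in modes $k\ne l$ is therefore its scalar product with
\begin{equation}
V_{kl}=\alpha_k\otimes\beta_l+\alpha_l\otimes\beta_k .\label{eq:V}
\end{equation}
The pattern is conclusive precisely when $V_{kl}$ is a nonzero multiple of a Bell-state. Two photons in the same mode correspond to a product vector and are never conclusive.

Put $U_0=\openone$ and $(U_1,U_2,U_3)=(i\sigma_x,i\sigma_y,i\sigma_z)$. Up to a phase, Bell-state $\mu$ is $(\openone\otimes U_\mu)\ket{\psi_-}$, so that $\mu=0,1,2,3$ stands for $\psi_-,\phi_-,\phi_+,\psi_+$.

Suppose that $V_{kl}$ is a nonzero multiple of this state. It is then entangled, so $\alpha_k$ and $\alpha_l$ are linearly independent, and $\ket{\psi_-}\propto\alpha_l\otimes\alpha_k-\alpha_k\otimes\alpha_l$. Comparing with Eq.~(\ref{eq:V}) gives
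\begin{equation}
\beta_k=\lambda U_\mu\alpha_k,\qquad \beta_l=-\lambda U_\mu\alpha_l\label{eq:pair}
\end{equation}
for some $\lambda\ne0$. Conversely, Eq.~(\ref{eq:pair}) makes $V_{kl}$ a multiple of Bell-state $\mu$, with
\begin{equation}
|V_{kl}|^2=2|\lambda|^2|\det(\alpha_k,\alpha_l)|^2=4w_kw_l(1-\vec n_k\cdot\vec n_l).\label{eq:prob}
\end{equation}

For each label $\mu$ and each $\lambda\neq0$ with $0\le\arg\lambda<\pi$, we define a \emph{channel} $K=(\mu,\lambda)$. It has two \emph{halves}, formed by the modes of nonzero weight with $\beta_k=+\lambda U_\mu\alpha_k$ and with $\beta_k=-\lambda U_\mu\alpha_k$. Every conclusive pattern joins the two halves of exactly one channel.

Let $q_\pm=\sum w_k$ and $\vec m_\pm=\sum w_k\vec n_k$, where the sums run over one half. By Eq.~(\ref{eq:prob}), channel $K$ contributes
\begin{equation}
f_K=4(q_+q_--\vec m_+\cdot\vec m_-)\label{eq:f}
\end{equation}
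to $p_\mu$.

We call a channel \emph{type I} if $\arg\lambda<\pi/2$ and \emph{type II} otherwise. Suppose that mode $k$ lies in two different channels $(\mu,\lambda)$ and $(\nu,\lambda')$, in the halves with signs $\epsilon_k$ and $\epsilon_k'$. Then
\begin{equation}
\epsilon_k\lambda U_\mu\alpha_k=\epsilon_k'\lambda'U_\nu\alpha_k ,\label{eq:two}
\end{equation}
which forces $\mu\neq\nu$. For $\mu\ne\nu$ we can write
\begin{equation}
U_\mu^\dagger U_\nu=-i\,\vec u_{\mu\nu}\cdot\vec\sigma ,
\end{equation}
where $\vec u_{\mu\nu}$ is a unit vector along a coordinate axis. If either index is held fixed, the three vectors $\vec u_{\mu\nu}$ are orthonormal.

The matrix $U_\mu^\dagger U_\nu$ has eigenvalues $\pm i$, so Eq.~(\ref{eq:two}) requires $\lambda'=\pm i\lambda$. The two channels thus have different types, and \emph{a mode lies in at most one channel of each type}. If $(\mu,\lambda)$ is the one of type I, then $\lambda'=i\lambda$, and Eq.~(\ref{eq:two}) gives
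\begin{equation}
\vec n_k=\epsilon_k\epsilon_k'\,\vec u_{\mu\nu}.\label{eq:axis}
\end{equation}

\subsection{Contribution of one channel}

Take a unit vector $\xi\in\mathbb C^2$ with Bloch vector $\vec n$, and form the unit vector $\zeta=(\xi,\pm\lambda U_\mu\xi)/\sqrt{1+|\lambda|^2}$. For a mode in the corresponding half of $(\mu,\lambda)$,
\begin{equation}
|\zeta^\dagger\chi_k|^2=(1+|\lambda|^2)|\xi^\dagger\alpha_k|^2\ge2w_k(1+\vec n\cdot\vec n_k).
\end{equation}
By Eq.~(\ref{eq:unit}) these terms add up to at most 1. Choosing $\vec n$ along $\vec m_\pm$ yields
\begin{equation}
q_\pm+|\vec m_\pm|\le\tfrac12 .\label{eq:half}
\end{equation}

Let $Q=q_++q_-$ be the weight of the channel. Since also $|\vec m_\pm|\le q_\pm$, we have $|\vec m_+|+|\vec m_-|\le\min(Q,1-Q)$. Equation~(\ref{eq:f}) then gives $f_K\le Q^2+\min(Q,1-Q)^2$, that is,
\begin{equation}
f_K\le F(Q)=\begin{cases}2Q^2,&Q\le\frac12,\\[2pt] \frac12+2(Q-\frac12)^2,&Q\ge\frac12.\end{cases}
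\end{equation}

The function $F$ is increasing. It satisfies $F(Q)\le Q$, with equality only at $Q=0,\frac12,1$. It is also the largest value of $2\sum_iz_i^2$ over all ways of cutting $Q$ into parts $z_i\le\frac12$. Hence
\begin{equation}
F(Q)+F(Q')\le F(Q+Q')\quad\text{for }Q+Q'\le1 .\label{eq:super}
\end{equation}

Let $x_\mu$ and $y_\mu$ be the total weights of the channels with label $\mu$ of type I and of type II. Channels of the same type are disjoint, so $\sum_\mu x_\mu\le1$ and $\sum_\mu y_\mu\le1$. By Eq.~(\ref{eq:super}),
\begin{equation}
p_\mu\le F(x_\mu)+F(y_\mu).\label{eq:pmu}
\end{equation}
Define the deficits
\begin{equation}
\Delta=2-\sum_\mu p_\mu=2-4P,\qquad \Delta_x=1-\sum_\mu F(x_\mu),
\end{equation}
and $\Delta_y$ in the same way. Then
\begin{equation}
\Delta\ge\Delta_x+\Delta_y,\qquad \Delta_x,\Delta_y\ge0 .\label{eq:def}
\end{equation}
This already contains the $50\%$ limit of Ref.~\cite{CL}.

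Merging three of the four weights with Eq.~(\ref{eq:super}) gives $\Delta_x\ge1-F(x_\mu)-F(1-x_\mu)$ for every $\mu$. In terms of $G(z)=2z(1-2z)$, this reads
\begin{equation}
\Delta_x\ge\begin{cases}G(x_\mu),&x_\mu\le\frac12,\\[2pt] G(x_\mu-\frac12),&x_\mu\ge\frac12,\end{cases}\label{eq:G}
\end{equation}
and likewise for $\Delta_y$. On $[0,\frac14]$ the function $G$ is increasing and satisfies $G(z)\ge z$.

These bounds would still allow a perfect 4-state analyzer with two channels of weight $\frac12$ of each type. Such channels must share their modes, however, and shared modes cannot serve both channels equally well. The following statement makes this precise. It is proved in the appendix.

\medskip\noindent\textbf{Lemma.} \emph{If $\Delta<1/4$, then one of the eight weights $x_\mu,y_\mu$ is at least $3/4$.}

\subsection{Proof of the theorem}

Equation~(\ref{eq:thm}) is the statement $\Delta\ge s(1-s)$. It is trivial if $\Delta\ge\frac14$, so assume $\Delta<\frac14$. The argument below is symmetric in $x$ and $y$, and by the lemma we may take $x_h\ge\frac34$ for some label $h$.

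Among the three other labels, let $\nu$ be the one with the smallest $y_\nu$. Clearly $x_\nu\le\frac14$. We claim that $y_\nu<\frac14$ as well. Otherwise the three weights $y_\mu$ with $\mu\ne h$ would all lie in $[\frac14,\frac12]$, where $F(z)\le\frac32z-\frac14$. Together with $F(y_h)\le\frac32y_h$ this would give $\sum_\mu F(y_\mu)\le\frac34$, and so $\Delta\ge\frac14$.

Put $z=x_\nu+y_\nu$. Equations~(\ref{eq:def}) and (\ref{eq:G}) give
\begin{equation}
\Delta\ge G(x_\nu)+G(y_\nu)=2z-4(x_\nu^2+y_\nu^2)\ge G(z).
\end{equation}
The first inequality also gives $z\le\Delta<\frac14$. On the other hand, Eq.~(\ref{eq:pmu}) implies
\begin{equation}
s^2/2\le p_\nu\le2(x_\nu^2+y_\nu^2)\le2z^2 ,
\end{equation}
so $z\ge s/2$. Since $G$ is increasing on $[0,\frac14]$, we conclude that $\Delta\ge G(s/2)=s(1-s)$.

Finally, let $P=\frac12$. Then $\Delta_x=\Delta_y=0$, and Eq.~(\ref{eq:pmu}) is an equality for every $\mu$. All weights therefore belong to $\{0,\frac12,1\}$, the weights of each type add up to 1, and $p_\mu=x_\mu+y_\mu$. The lemma gives $x_h=1$, and $p_h\le1$ then gives $y_h=0$. The remaining $y_\mu$ are either $(1,0,0)$ or $(\frac12,\frac12,0)$. These are the two cases in the theorem. \hfill$\square$

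\subsection{An analyzer with equal efficiencies}

If all $p_\mu$ equal $\eta$, the POVM element for failure is $(1-\eta)\openone$, and the analyzer succeeds with the same probability on every two-qubit input. The obvious fixed design splits each photon equally between a $\psi_\pm$ analyzer and a $\phi_\pm$ analyzer. Both photons reach the right one with probability $\eta=1/4$. The channel description leads to a better design.

Label the output modes by a row $\rho$ and a column $\gamma$, both in $\{0,1,2,3\}$, of the symmetric matrix
\begin{equation}
(H_{\rho\gamma})=\begin{pmatrix}2&1&1&0\\1&0&2&1\\1&2&0&1\\0&1&1&2\end{pmatrix}.
\end{equation}
With $R(\theta)=(\cos\theta,\sin\theta)$, set
\begin{align}
\alpha_{\rho\gamma}&=\sqrt{H_{\rho\gamma}/8}\;R\big((\gamma-\rho)\pi/4\big),\nonumber\\
\beta_{\rho\gamma}&=\sqrt{H_{\rho\gamma}/8}\;R\big((\gamma+\rho)\pi/4\big).
\end{align}
Every row of $H$ obeys
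\begin{equation}
\sum_\gamma H_{\rho\gamma}=4,\qquad \sum_\gamma H_{\rho\gamma}\,i^\gamma=(-1)^\rho(1+i).\label{eq:rows}
\end{equation}
It follows that $i^\rho$, $i^\gamma$ and $i^{\gamma\pm\rho}$ all sum to zero when weighted by $H_{\rho\gamma}$.

The first two of these sums make $\sum\alpha\beta^T$ vanish. The last two, together with $\sum H_{\rho\gamma}=16$, give $\sum\alpha\alpha^T=\sum\beta\beta^T=\openone$. Thus Eq.~(\ref{eq:unit}) holds. The twelve nonzero vectors $\chi_{\rho\gamma}$ can therefore be completed to a $12\times12$ orthogonal matrix. For path or polarization qubits this is a network of beamsplitters \cite{Reck}.

Inspection of the angles gives four channels:
\begin{center}
\begin{tabular}{lll}
halves & relation & state\\ \hline
rows 0 and 2 & $\beta=\pm\alpha$ & $\psi_-$\\
rows 1 and 3 & $\beta=\mp i\sigma_y\alpha$ & $\phi_+$\\
columns 0 and 2 & $\beta=\pm\sigma_z\alpha$ & $\psi_+$\\
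columns 1 and 3 & $\beta=\pm\sigma_x\alpha$ & $\phi_-$
\end{tabular}
\end{center}
The weights are $w_{\rho\gamma}=H_{\rho\gamma}/16$, so every half has $q_\pm=\frac14$. The Bloch vectors lie in one plane, where they are represented by the complex numbers $i^{\gamma-\rho}$. By Eq.~(\ref{eq:rows}) and the symmetry of $H$, each channel has $\vec m_-=-\vec m_+$ and $|\vec m_\pm|^2=1/128$. Equation~(\ref{eq:f}) gives
\begin{equation}
\eta=4\Big(\frac1{16}+\frac1{128}\Big)=\frac9{32}
\end{equation}
for all four Bell-states.

\subsection{Discussion}

The restriction to fixed networks is the setting of Ref.~\cite{CL}, and it is essential. A switch driven by a random bit can send both photons to a $\psi_\pm$ analyzer or both to a $\phi_\pm$ analyzer. On average this identifies every state half of the time. The theorem shows that no passive network can imitate such a switch. The quadratic part of $F$ explains why: the two photons choose their paths separately, so a weight $z$ set aside for a new state yields an efficiency of only $2z^2$.

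The optimal rate is now known exactly whenever the required minimum efficiency $q=s^2/2$ is at most $1/8$. For larger $q$ we have not determined it, and the theorem gives only $P\le7/16$. In particular, we do not claim that $9/32$ is the best equal efficiency. We have shown only that the best value lies between $9/32$ and $7/16$.

\section{Conclusions}

All four Bell-states of two time-bin qubits can be identified with two detectors, fixed linear optics and no auxiliary photons, at any success rate below $50\%$. The rate of exactly $50\%$ allows at most three states, and then only with the efficiencies found by van Houwelingen \emph{et al.} Identifying every state with probability at least $q\le1/8$ lowers the best rate by exactly $(\sqrt{2q}-2q)/4$. Adding two couplers and two delay lines to their interferometer attains this optimum.

\section*{Appendix: Shared Modes}

Here we prove the lemma. Suppose that $\Delta<\frac14$ and that all $x_\mu$ and $y_\mu$ are below $\frac34$. Call a mode \emph{shared} if it lies in two channels, and let $1-r$ be the total weight of the shared modes. The unshared modes then have weight at most $r$.

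\emph{Step 1: most of the weight is shared.} Put $r_x=1-\sum_\mu x_\mu$ and $r_y=1-\sum_\mu y_\mu$. Since $\sum_\mu(x_\mu+y_\mu)\le2(1-r)+r$, we have $r\le r_x+r_y$.

Equation~(\ref{eq:super}) gives $\Delta_x\ge1-F(1-r_x)$. The right-hand side increases with $r_x$ and equals $2r_x(1-r_x)$ for $r_x\le\frac12$. At $r_x=\frac16$ it is $\frac5{18}>\frac14$. Hence $r_x<\frac16$ and $\Delta_x\ge\frac53r_x$. The same holds for $r_y$, and Eq.~(\ref{eq:def}) gives
\begin{equation}
r<3/20 .\label{eq:r}
\end{equation}

\emph{Step 2: one type has no large weight.} One of $\Delta_x,\Delta_y$ is below $\frac18$. Let it be $\Delta_x$; the other case is identical. A weight $x_\mu\in[\frac35,\frac34)$ would give $\Delta_x\ge G(\frac1{10})=0.16$ by Eq.~(\ref{eq:G}). Therefore $x_\mu<\frac35$ for all $\mu$.

\emph{Step 3: coincidences with an unshared mode.} Let $k$ be an unshared mode in, say, the positive half of a channel. By Eqs.~(\ref{eq:prob}) and (\ref{eq:half}), the conclusive patterns containing $k$ contribute
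\begin{equation}
4w_k(q_--\vec n_k\cdot\vec m_-)\le2w_k .
\end{equation}
All patterns containing an unshared mode thus add at most $2r$ to $\sum_\mu p_\mu$.

\emph{Step 4: coincidences between shared modes.} Sort the shared modes into blocks $(\mu,\nu)$, according to the labels of their channels of type I and type II. For each block define
\begin{align}
W&=\textstyle\sum w_k, & A&=\textstyle\sum w_k\epsilon_k,\nonumber\\
B&=\textstyle\sum w_k\epsilon_k', & C&=\textstyle\sum w_k\epsilon_k\epsilon_k' .
\end{align}
Also put $X_\mu=\sum_\nu W_{\mu\nu}\le x_\mu$ and $Y_\nu=\sum_\mu W_{\mu\nu}\le y_\nu$.

Pairs of shared modes in channels of type I with label $\mu$ contribute at most
\begin{equation}
\sum_{k,l}w_kw_l(1-\epsilon_k\epsilon_l)(1-\vec n_k\cdot\vec n_l).\label{eq:sum}
\end{equation}
Here $k$ and $l$ run independently over all blocks with first index $\mu$. The sum includes pairs from different channels, but every term is nonnegative. Expanding it gives
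\begin{equation}
X_\mu^2-\Big(\sum w_k\epsilon_k\Big)^2-\Big|\sum w_k\vec n_k\Big|^2+\Big|\sum w_k\epsilon_k\vec n_k\Big|^2 .
\end{equation}
By Eq.~(\ref{eq:axis}), the two vector sums are $\sum_\nu C_{\mu\nu}\vec u_{\mu\nu}$ and $\sum_\nu B_{\mu\nu}\vec u_{\mu\nu}$. The expression (\ref{eq:sum}) is therefore at most $X_\mu^2+\sum_\nu(B_{\mu\nu}^2-C_{\mu\nu}^2)$. In the same way, the channels of type II with label $\nu$ contribute at most $Y_\nu^2+\sum_\mu(A_{\mu\nu}^2-C_{\mu\nu}^2)$.

In each block we have
\begin{equation}
A^2+B^2\le W^2+C^2 .\label{eq:block}
\end{equation}
To see this, note that any two signs $\theta,\theta'=\pm1$ satisfy $\theta+\theta'\le1+\theta\theta'$. It follows that $|A|+|B|\le W+|C|$. Also $|A|,|B|,|C|\le W$. Assume by symmetry that $|A|\ge|B|$. If $|B|\le|C|$, then Eq.~(\ref{eq:block}) is immediate. Otherwise, multiply $W-|A|\ge|B|-|C|$ by $W+|A|\ge|B|+|C|$.

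Adding all contributions, and using $\sum_{\mu\nu}W_{\mu\nu}^2\le\sum_\mu X_\mu^2$, we obtain
\begin{equation}
\sum_\mu p_\mu\le2\sum_\mu X_\mu^2+\sum_\nu Y_\nu^2+2r .
\end{equation}

\emph{Step 5: the contradiction.} The $X_\mu$ are below $\frac35$, the $Y_\nu$ are below $\frac34$, and each set adds up to $1-r$. A sum of squares is largest when its entries are as unequal as possible. With Eq.~(\ref{eq:r}) this gives
\begin{align}
\sum_\mu p_\mu&\le2\big[\tfrac9{25}+(\tfrac25-r)^2\big]+\tfrac9{16}+(\tfrac14-r)^2+2r\nonumber\\
&=1.665-r/10+3r^2<1.7325 .
\end{align}
Hence $\Delta>\frac14$, contrary to the assumption. \hfill$\square$

\end{document}
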